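\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Potential functions for arbitrary curves]{Potential functions for
arbitrary curves on arbitrary $K$-trivial threefolds}
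\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any smooth family of complex threefolds with a holomorphic volume form,
the relative Douady space of compact subspaces of dimension at most one is
locally the gradient scheme of a holomorphic function. The threefolds need
not be compact or K\"ahler, and the curves and the base may be singular or
non-reduced. The function is canonical up to the square of its gradient
ideal and functions on the base. Over a smooth base its derivative is the
Abel-Jacobi map. Conversely, the gradient scheme of every polynomial is the
deformation space of a smooth curve in a quasi-projective $K$-trivial
threefold. This converse is false for convergent power series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Clemens \cite{C} proved that the relative Hilbert scheme of the versal
deformation of a $K$-trivial threefold $X_0$ is, near a curve $Y_0$, the
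relative gradient scheme of a holomorphic function $\Phi$. He also identified
the remaining derivatives of $\Phi$ with the Abel-Jacobi map. His theorem has
three hypotheses:

1) $Y_0$ is smooth and irreducible.

2) $Y_0$ is homologous to a rational multiple of a disjoint smooth curve
which deforms with $X_0$.

3) $X_0$ is compact and K\"ahler.

We remove all three. The function of \cite{C} is obtained by moving $Y_0$ in
a $C^\infty$ family of real surfaces and integrating the volume form over the
chain swept out. A family of surfaces does not record the scheme structure of
a multiple curve or of an embedded point. We therefore replace the surface by
a closed $4$-form, supported near $Y_0$, which represents the second Chern
character of the structure sheaf and depends holomorphically on the
parameters.

\subsection{The setting}

Let $X\rightarrow S$ be a smooth morphism of relative dimension $3$ between
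Hausdorff, second countable complex spaces. It need not be proper, and $S$
need not be reduced. Let
\[
\tau\in H^0(\Omega^3_{X/S})
\]
be nowhere zero. A \emph{curve} in a fiber $X_0$ will mean any compact
complex subspace $Y_0$ of dimension at most one. Its $1$-cycle is denoted
by $[Y_0]$.

Let $Z$ be the germ at $Y_0$ of the relative Douady space \cite{Do,Po}, the
analytic version of the relative Hilbert scheme, and let $Y/Z$ be the
universal curve. Parameter spaces are treated as germs, so that $\cO_S$ and
$\cO_Z$ denote local rings. Embed $Z$ over $S$ in
\[
U=S\times\Delta^n,\qquad n=\dim\Hom(\cI_{Y_0},\cO_{Y_0}),
\]
where $\Delta^n$ has coordinates $z_1,\ldots,z_n$. Since $n$ is the embedding
dimension of the fiber $Z_0$, the ideal $I$ of $Z$ satisfies
\begin{equation}
I\subseteq\m_U^2+\m_S\cO_U.\label{minimal}
\end{equation}

\subsection{The potential function}

We construct $\Phi\in\cO_U$ with the following properties.

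\begin{description}
\item[Property 1] $Z$ is the gradient scheme of $\Phi$, that is,
\[
I=(\partial\Phi/\partial z_1,\ldots,\partial\Phi/\partial z_n).
\]

\item[Property 2] The class of $\Phi$ in $\cO_U/(I^2+\cO_S)$ is independent
of choices. When $S$ is a point, these classes make the whole Douady space of
curves a d-critical locus in the sense of \cite{J}.

\item[Property 3] Suppose that $S$ is smooth and that curves $Y^i_0$, with
potentials $\Phi_i$, satisfy a homology relation
$\sum r_i[Y^i_0]=\partial\Gamma$. After adding a function on $S$ to
$\sum r_i\Phi_i$, we obtain a function $\Phi_\Gamma$ such that
\[
\Phi_\Gamma=\int_\Gamma\tau,\qquad d\Phi_\Gamma=\int_\Gamma\nabla\tau
\]
along its gradient scheme, the chain $\Gamma$ being continued with the
curves. This Abel-Jacobi map to $T^\vee_S$ is isotropic on the entire
scheme, nilpotents included.
\end{description}

These are proved in Proposition \ref{potential} and Theorems \ref{main} and
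\ref{AJ}. Under the hypotheses of \cite{C} our Abel-Jacobi map equals the one
defined there, also when $Z$ is not reduced. Property 1 fails for subspaces
of dimension two; see \S\ref{isolated}.

\subsection{Sheaves, and the converse}

The same construction makes any versal base of a coherent sheaf with compact
support a gradient scheme (Theorem \ref{sheaves}).

In \S\ref{converse} we ask whether Property 1 is the only restriction on $Z$.
The gradient scheme of every polynomial with coefficients in $\cO_S$ does
occur, and for a smooth curve (Theorem \ref{realize}). In particular, a germ
finite over $S$ occurs if and only if it is a gradient scheme. On the other
hand there is a convergent power series whose gradient scheme occurs for no
curve in any threefold (Theorem \ref{notall}). The threefolds of Theorem
\ref{realize} are quasi-projective. We do not determine which germs occur on
compact ones.

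\subsection{Earlier work}

In the algebraic category much is known about Properties 1 and 2. Following
the gauge-theoretic picture of \cite{DT}, Joyce and Song \cite{JS} proved
that moduli of sheaves on a projective Calabi-Yau threefold are locally
critical loci. Shifted symplectic structures \cite{PTVV} and the Darboux
theorem of \cite{BBJ} give algebraic potentials and d-critical structures.
See \cite{BD} for non-compact varieties, and \cite{Pa,KKPS} for algebraic
families. On the analytic side, Pridham \cite{Pr} develops shifted symplectic
geometry. Karpov \cite{Ka} proves a Darboux theorem in degree $-2$ over a
smooth base and applies it to stable pairs on possibly non-compact Calabi-Yau
fourfolds.

What is added here is Properties 1 and 2 for all complex threefolds over all
bases, together with Property 3 for arbitrary curves and the results of
\S\ref{converse}. We know of no earlier proof of Property 3 in this
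generality even for projective threefolds. The isotropy of normal functions
over a smooth parameter space is due to Donagi and Markman \cite{DM}.

Several ideas are borrowed. The transversely holomorphic trivialization, and
the passage from Serre duality to Property 1 by Nakayama's lemma, come from
\cite{C}. The description of sheaves by superconnections is Block's
\cite{B}; see also \cite{BSW}. Chern-Simons functionals of superconnections
appear in the physics literature \cite{Lz}. Localizing a characteristic form
by making a connection flat away from the support goes back to Baum and Bott
\cite{BB}. Other sources are indicated where they are used.

\section{The trivialization $h$}

\subsection{Forms with holomorphic parameters}

Let $M$ be a $C^\infty$ manifold and $R=\C\{u_1,\ldots,u_N\}/\mathfrak a$ an
analytic local algebra with maximal ideal $\m$. Consider the sheaf on $M$ of
germs at $M\times\{0\}$ of forms along $M$ whose coefficients are $C^\infty$
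on $M\times\C^N$ and holomorphic in $u$. Let $\cE_R$ be its quotient by
$\mathfrak a$.

This is a fine sheaf of differential graded algebras, functorial in $R$ by
Hadamard's lemma. The stalks of $\cE^0_R$ are local rings. The sheaf $\cE_\C$
is the de Rham complex, and $\cE_R=\cE_\C\otimes R$ if $R$ is artinian. The
usual homotopy operator shows that $\cE_R$ resolves the constant sheaf $R$.
Integrals over compact chains take values in $R$ and obey Stokes' theorem.

Now let $R$ be an $\cO_S$-algebra and $X_R$ the corresponding base change.
From now on $M$ is $X_0$ or $X_0\times\mathbb R$, and $t$ is the coordinate
on $\mathbb R$. We regard $\cO_{X_R}$ and its modules as sheaves on $M$ by
inverse image. A \emph{trivialization} over $R$ is a homomorphism
\[
h:\cO_{X_R}\rightarrow\cE^0_R
\]
which, in local relative coordinates $w_1,w_2,w_3$, is a substitution
\[
f(w,u)\mapsto f(h^1,h^2,h^3,u),\qquad h^i\equiv w_i\pmod\m .
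\]

\begin{proposition}\label{triv}
i) Trivializations exist. Any two on $X_0$ are the restrictions to $t=0,1$ of
one on $X_0\times\mathbb R$.

ii) For every trivialization, $\cE_R^0$ is flat over $\cO_{X_R}$.
\end{proposition}

\begin{proof}
i) In one chart the triples $(h^i)$ form an affine space over the fine sheaf
$(\m\cE^0_R)^3$. So a trivialization given near a closed set extends over one
more closed coordinate ball, by interpolation with a cut-off function in that
chart. Apply this successively to a locally finite cover.

ii) The question is local and flatness survives base change. We may therefore
lift the $h^i$ and assume $R=\C\{u\}$. Then $h^1,h^2,h^3,u$, together with
$t$ if present, are $C^\infty$ coordinates on $M\times\C^N$. By Malgrange's
theorem \cite[Ch.~VI]{M}, $C^\infty$ germs are flat over real analytic germs,
hence over $\C\{w,u\}$. The Dolbeault complex in the variables $u$, with $M$
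as a space of parameters, is a finite right resolution of $\cE_R^0$ by free
$C^\infty$-modules. It is $\C\{w,u\}$-linear because the $h^i$ are
holomorphic in $u$. The kernel of a surjection of flat modules is flat, and
the assertion follows.
\end{proof}

Unless we say otherwise, $h$ is chosen over $\cO_S$ and used over all $R$ by
base change.

\subsection{The Hodge filtration}

Let $F^p\subseteq\cE_R$ be the $p$-th power of the ideal
$(dh^1,dh^2,dh^3)$, and put
\[
\cA_R=\cE_R/F^1 .
\]
The $\cA_R^q$ are locally free over $\cE^0_R$, and the induced differential
$\bar\partial$ is $\cO_{X_R}$-linear. For $R=\C$ and $M=X_0$ this is the
Dolbeault complex. By means of $h$ we view $\tau$ as a section of $F^3$. Then
\begin{equation}
d\tau=0,\qquad\tau\wedge F^1=0.\label{type}
\end{equation}

All our constructions take place near a compact subset of $X_0$, and we
freely replace $X_0$ by a relatively compact neighborhood of that subset.
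Our germs then have representatives over a common neighborhood of the base
point. In particular $h$ gives open $C^\infty$ embeddings
$h_s:X_0\rightarrow X_s$, under which $F^p$ specializes to the Hodge
filtration on the forms of $X_s$.

\section{Sheaves in terms of the trivialization}

Following \cite{B}, a \emph{cohesive module} over $R$ is a pair $(P,A)$ of
the following kind. The module is $P=\cA_R\otimes E$, for a graded $C^\infty$
vector bundle $E$ of finite rank on $M$. The operator $A$ has total degree
one, satisfies the Leibniz rule for $\bar\partial$, and has $A^2=0$. We write
$v$ for the component of $A$ of form degree zero. All brackets are graded,
and a subscript $0$ denotes reduction modulo $\m$.

Let $\cF$ be a coherent sheaf on $X_R$, flat over $R$. A \emph{model} of
$\cF$ is a cohesive module with a morphism of differential $\cA_R$-modules
\[
p:P\rightarrow\cA_R\otimes_{\cO_{X_R}}\cF
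\]
which induces a quasi-isomorphism
$(\cE^0_R\otimes E,v)\rightarrow\cE^0_R\otimes\cF$. Locally $\cF$ has a free
resolution $G$ of length at most $3$. By Proposition \ref{triv}ii),
$\cA_R\otimes G$ is then a local model.

\begin{lemma}\label{models}
i) $\cF$ has a model on any relatively compact open subset of $M$.

ii) Any two models are homotopy equivalent over $\cA_R\otimes\cF$. For an
exact sequence $0\rightarrow\cF'\rightarrow\cF\rightarrow\cF''\rightarrow0$
of flat sheaves, $\cF''$ has as a model the cone of a morphism between given
models of $\cF'$ and $\cF$.

iii) Models are preserved by base change in $R$ and by restriction to a value
of $t$.

iv) Let $R$ be artinian and $M=X_0$. A cohesive module $P$ such that $P_0$ is
a model of $\cF_0$ has cohomology sheaves only in degree zero. That sheaf is
a flat deformation of $\cF_0$, compatible with base change, and it is $\cF$
if $P$ is a model of $\cF$. Moreover
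\[
\sEnd(P_0)\simeq R\sHom(\cF_0,\cF_0),
\]
and the first-order deformation $A_0+\epsilon a$ has extension class
$\pm[a]$.
\end{lemma}

\begin{proof}
i) Using cut-off functions, choose a surjection from a finite free
$\cE^0_R$-module onto $\cE^0_R\otimes\cF$. Do the same for the kernel, and
once more, shrinking the open set slightly each time. By Schanuel's lemma and
comparison with $\cE_R^0\otimes G$, the kernels are locally finitely
generated and the third is locally free. A locally free $\cE^0_R$-module is
induced from its reduction modulo $\m$, since the identity of that reduction
lifts by a partition of unity. We obtain a resolution
$(\cE^0_R\otimes E,v)$.

Adding connections to $v$, we get an operator $A$ with the Leibniz rule and
$pA=\bar\partial p$. Suppose that $A^2$ raises form degree by at least
$k\geq1$, and let $\beta$ be its component of form degree $k$. Then
$p\beta=0$, and $[A,A^2]=0$ gives $[v,\beta]=0$. Now $(\ker p,v)$ is a bounded
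exact complex of fine sheaves. So $\beta=[v,b]$ for some
$b:P\rightarrow\ker p$ of form degree $k$. Replacing $A$ by $A-b$ increases
$k$. After finitely many steps $A^2=0$.

ii) For any cohesive module $P'$, the map
$\Hom(P',P)\rightarrow\Hom(P',\cA_R\otimes\cF)$ is a quasi-isomorphism, as
one sees by filtering by form degree. So morphisms of sheaves lift to models,
uniquely up to homotopy. Both assertions follow.

iii) This holds for $\cA_R\otimes G$ because $\cF$ is flat, and so in general
by ii).

iv) By induction on the length of $R$, the complex $\cA_R$ is a flat
resolution of $\cO_{X_R}$. Hence a model of $\cF$ is quasi-isomorphic to
$\cF$. Consider a bounded complex of flat modules over an artinian local ring
whose reduction has cohomology in one degree. It has itself cohomology only
in that degree, flat and compatible with base change. In our case this
cohomology is a successive extension of copies of $\cF_0$, so it is coherent.

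That the forgetful map $\sEnd(P_0)\rightarrow R\sHom_{\cO}(P_0,P_0)$ is a
quasi-isomorphism can be checked locally on $\cA_\C\otimes G$, where it is
the Dolbeault lemma. Finally $(P_0\oplus\epsilon P_0,A_0+\epsilon a)$ is the
cone of $a:P_0[-1]\rightarrow P_0$.
\end{proof}

We use Serre duality in the following form \cite{RR}. Let $\cT$ be a bounded
complex on $X_0$ with coherent, compactly supported cohomology. Then
$H^i(\cT)=H^i_c(\cT)$ and $\Ext^{3-i}(\cT,\Omega^3_{X_0})$ are
finite-dimensional, and are dual under integration on
$H^3_c(\Omega^3_{X_0})$. (The statement for complexes follows from the one
for sheaves by the five lemma.)

The supertrace identifies $\sEnd(P_0)$ with its derived dual, as one again
checks on $\cA_\C\otimes G$. So if $\cT$ is an orthogonal direct summand of
the complex $\sEnd(P_0)$, with compactly supported cohomology sheaves, then
\begin{equation}
H^1(\cT)\times H^2(\cT)\rightarrow\C,\qquad
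\langle a,o\rangle=\int_{X_0}\str(ao)\wedge\tau_0\label{serre}
\end{equation}
is a perfect pairing. Here at least one of the two cocycles is taken with
compact support.

\section{The potential function $\Phi$}

In this section $Z$ is any closed subgerm of $U=S\times\Delta^n$, with ideal
$I$. We fix a coherent sheaf $\cF$ on $X\times_SZ$, flat and with proper
support over $Z$. We abbreviate $\cE_{\cO_U}$ to $\cE_U$ and $\cA_{\cO_Z}$ to
$\cA_Z$, and put
\[
\cJ=I\cE_U+F^1=\ker(\cE_U\rightarrow\cA_Z).
\]
By (\ref{type}),
\begin{equation}
\tau\wedge\cJ\subseteq I\cE_U,\qquad
\tau\wedge\cJ^2\subseteq I^2\cE_U.\label{J}
\end{equation}

\subsection{Localized lifts}

A \emph{lift} of a model $(P,A)$ of $\cF$ is an operator $D$ of total degree
one on $\cE_U\otimes E$ which satisfies the Leibniz rule for $d$ and reduces
to $A$ modulo $\cJ$. Lifts exist by a partition of unity. The curvature $D^2$
is linear, with matrix entries in $\cJ$.

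Let $K\subseteq M$ be the support of $\cF_0$ and $N$ an open neighborhood of
$K$. We say that $D$ is \emph{localized in $N$} if the support of $D^2$ lies
in $N$. The next lemma uses neither $\tau$, nor the compactness of $K$, nor
the dimension of $X_0$.

\begin{lemma}\label{lifts}
i) Every model has a lift localized in $N$. For the cone of a morphism
between models of sheaves supported in $K$, the lift can be taken triangular.

ii) Any two choices of trivialization, model and localized lift on $X_0$ are
connected by finitely many moves of the following kinds:

a) passing from $t=0$ to $t=1$ in such a choice made near $X_0\times[0,1]$
and localized in $N\times\mathbb R$;

b) adding or removing a direct summand of curvature zero;

c) applying an isomorphism of graded $\cE_U$-modules.

\noindent If the two trivializations agree, the trivialization can be kept
independent of $t$.
\end{lemma}

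\begin{proof}
i) Off $K$ the complex of bundles $(E,v_0)$ is exact. Choose there a graded
complement $B$ of $\ker v_0$, so that $E=B\oplus v_0B$. Let $D$ be any lift
and $\{b_i\}$ a local homogeneous frame of $B$. Then $\{b_i,Db_i\}$ is a basis
of $\cE_U\otimes E$, because it is one modulo $\m$ and forms of positive
degree. The rules
\[
\kappa b_i=0,\qquad\kappa Db_i=b_i
\]
define a linear operator $\kappa$ of degree $-1$, independent of the frame.
Put
\[
D^\flat=D-D^2\kappa .
\]
This is a lift with $D^\flat b_i=Db_i$ and $D^\flat Db_i=0$, so its curvature
is zero. Where $D^2=0$ we have $D^\flat=D$ and $[D,\kappa]=1$. If $\chi$ is
supported in $N$ and equals $1$ near $K$, then
\begin{equation}
\chi D+(1-\chi)D^\flat\label{cut}
\end{equation}
is localized in $N$. For a cone, take $D$ triangular and let $B$ be the sum
of complements chosen for the two terms. Then $\kappa$ is triangular too.

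ii) Let $D_0,D_1$ be localized lifts of one model. Apply (\ref{cut}) to
$d_t+(1-t)D_0+tD_1$, choosing $\chi=1$ also near the supports of $D_0^2$ and
$D_1^2$. This leaves the ends unchanged, and is a move a).

Next let $f:P'\rightarrow P$ be a homotopy equivalence of models. The exact
sequence
\[
0\rightarrow P'\rightarrow P\oplus\Cone(1_{P'})\rightarrow\Cone(f)\rightarrow0
\]
splits as a sequence of graded modules. It therefore splits as a sequence of
differential modules, since $\Cone(f)$ is contractible. Both cones have lifts
of curvature zero, by i) with $K=N=\emptyset$. The resulting isomorphism
$P'\oplus\Cone(f)\cong P\oplus\Cone(1_{P'})$ lifts to an isomorphism over
$\cE_U$. So moves b) and c) reduce us to the previous case.

Finally, join two trivializations by Proposition \ref{triv}i), and choose a
model and a localized lift near $X_0\times[0,1]$.
\end{proof}

\subsection{Definition of $\Phi$}

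Take $M=X_0$ and a lift localized in a relatively compact $N$. For a
coordinate vector field $\zeta$ on $U$, define compactly supported forms
\[
c=-\frac{1}{8\pi^2}\str(D^4)\in\cJ^2,\qquad
\alpha_\zeta=-\frac{1}{4\pi^2}\str(\zeta(D)D^2)\in\cJ .
\]
They have degrees $4$ and $3$, because the supertrace sees only components of
degree zero on $E$. From $[D,D^2]=0$ and $\zeta(D^2)=[D,\zeta(D)]$ we obtain
\begin{equation}
dc=0,\qquad\zeta(c)=d\alpha_\zeta.\label{vary}
\end{equation}
Write $\partial_j=\partial/\partial z_j$ and $\alpha_j=\alpha_{\partial_j}$.
Note that $\partial_j\tau=0$.

\begin{definition}
A \emph{potential} of $\cF$ is a function $\Phi\in\cO_U$ with
\[
\partial_j\Phi=\int_{X_0}\alpha_j\wedge\tau,\qquad j=1,\ldots,n.
\]
\end{definition}

\begin{proposition}\label{potential}
A potential exists and satisfies $\partial_j\Phi\in I$. Its class in
$\cO_U/(I^2+\cO_S)$ depends only on $\cF$ and $\tau$. This class is
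compatible with pull-back by $S$-morphisms $(U',Z')\rightarrow(U,Z)$, and
with passage to nearby points of $Z$.
\end{proposition}

\begin{proof}
Put $D_j=\partial_j(D)$. Then
\begin{align*}
\partial_i\str(D_jD^2)-\partial_j\str(D_iD^2)
&=\str(D_j[D,D_i])-\str(D_i[D,D_j])\\
&=d\str(D_iD_j).
\end{align*}
Outside a compact set $D^2=0$. There $[D,D_j]=0$ and $[D,\kappa]=1$, so
$\str(D_iD_j)=d\str(\kappa D_iD_j)$. Using a cut-off function, we see that
$\partial_i\alpha_j-\partial_j\alpha_i$ has a compactly supported primitive.
Thus $\sum_j(\int\alpha_j\wedge\tau)\,dz_j$ is a closed relative $1$-form on
$S\times\Delta^n$, and radial integration in $z$ gives $\Phi$. By (\ref{J})
its derivatives lie in $I$.

For independence we examine the moves of Lemma \ref{lifts}. In a move a), the
function
\[
\Psi=\int_{X_0\times[0,1]}c\wedge\tau
\]
lies in $I^2$ by (\ref{J}). By (\ref{vary}) and Stokes' theorem,
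$\pm\partial_j\Psi$ is the difference of the values of
$\int\alpha_j\wedge\tau$ at the two ends. So the two potentials differ by
$\pm\Psi$ plus a function on $S$. A move b) does not change $\alpha_j$. A
move c) changes $\alpha_j$ by a form
$\str([D,\gamma]D^2)=d\str(\gamma D^2)$, with $\gamma$ of degree zero, and
this contributes nothing to the integral.

For pull-back, pull back $D$ and use Lemma \ref{models}iii) and the chain
rule. For the last assertion, observe that $h$, $D$, and finitely many local
homotopy equivalences between $P$ and modules $\cA_Z\otimes G$ are defined
over a neighborhood of the base point. At a nearby point of $Z$ over $s$, the
support of the sheaf lies in $h_s(N)$ by properness. So these data are again
a trivialization and a localized lift of a model at that point.
\end{proof}

\subsection{The gradient as an obstruction}\label{obst}

Assume now (\ref{minimal}), so that the $\partial_j$ are a basis of the
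tangent space of $Z_0$. The restriction of $A$ to the tangent vector
$\partial_j$ is $A_0+\epsilon a_j$, where the cocycle $a_j\in\sEnd^1(P_0)$ is
the reduction of $\partial_j(D)$.

Let $\ell:I/\m I\rightarrow\C$ be a non-zero linear form, where $\m=\m_U$. By
the Artin-Rees lemma there is $q\geq2$ with $I\cap\m^q\subseteq\m I$. Let
$I'\subset I$ be the kernel of $\ell$, and put
\[
R'=\cO_U/(I'+\m^q),\qquad R=\cO_U/(I+\m^q).
\]
The kernel of $R'\rightarrow R$ is a line $\C\epsilon$, and $g\in I$ has
image $\ell(g)\epsilon$ in $R'$.

The quotient map $\cO_Z\rightarrow R$ does \emph{not} lift to a map of
$\cO_S$-algebras $\cO_Z\rightarrow R'$. Indeed a lifting would send $z_j$ to
$z_j+\lambda_j\epsilon$. By (\ref{minimal}) it would send every $g\in I$ to
$\ell(g)\epsilon$, which is not always zero.

The lift $D$ induces an operator $A'$ on $\cA_{R'}\otimes E$, and
$A'^2=\epsilon o$ for a compactly supported cocycle $o\in\sEnd^2(P_0)$.
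Reducing the definition of $\partial_j\Phi$ to $R'$ gives
\begin{equation}
\ell(\partial_j\Phi)=-\frac1{4\pi^2}\langle a_j,o\rangle .\label{key}
\end{equation}

\begin{theorem}\label{sheaves}
Suppose that $\cF$ is formally versal over $S$. This includes the following
two conditions, which are all that we use.

1) The tangent space of $Z_0$ maps onto $\Ext^1(\cF_0,\cF_0)$.

2) For a surjection $R'\rightarrow R$ of artinian $\cO_S$-algebras, a map
$\cO_Z\rightarrow R$ lifts to $R'$ whenever the induced sheaf has a flat
extension to $X_{R'}$.

\noindent Then, for an embedding satisfying (\ref{minimal}), $Z$ is the
gradient scheme of $\Phi$.
\end{theorem}

\begin{proof}
Otherwise, by Nakayama's lemma, some $\ell\neq0$ kills all the
$\partial_j\Phi$. By (\ref{key}), 1) and (\ref{serre}) we then have
$o=[A_0,b]$ for some $b$. So $A'-\epsilon b$ has square zero, and by Lemma
\ref{models}iv) it defines a flat extension of $\cF_R$ to $X_{R'}$. This
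contradicts 2).
\end{proof}

When $S$ is a point, every coherent sheaf with compact support has a versal
deformation \cite{ST}, so the theorem applies to all such sheaves.

\section{Hilbert scheme}

We return to the Douady germ $Z$ and take $\cF=\cO_Y$. This family of sheaves
is usually not versal, since $\cO_{Y_0}$ can deform to other line bundles on
$Y_0$. So we pass to the trace-free deformations of the ideal sheaf. The
following determinant argument is well known in the algebraic setting;
compare \cite[\S6]{Ko}.

\begin{lemma}\label{det}
Let $R$ be an artinian $\cO_S$-algebra. Let $\cG$ be an $R$-flat coherent
sheaf on an open part of $X_R$, with $\cG/\m\cG\cong\cI_{Y_0}$. Then
\[
\cG=\cI_{Y'}\otimes\cN
\]
for a line bundle $\cN$ and a flat deformation $Y'$ of $Y_0$ on that open
part. The subspace $Y'$ depends only on the local isomorphism class of $\cG$
and commutes with base change. If $\cG$ is the ideal of a flat deformation of
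$Y_0$, then $Y'$ is that deformation.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of the complement of $Y_0$ and put
$\cN=j_*j^*\cG$. Since $Y_0$ has codimension at least two,
$j_*j^*\cO_{X_R}=\cO_{X_R}$, by Riemann's extension theorem and induction on
the length of $R$. On a small open set $\cG$ has a finite free resolution,
whose determinant trivializes the line bundle $j^*\cG$. Hence $\cN$ is a line
bundle.

Modulo $\m$, the map $\cG\otimes\cN^{-1}\rightarrow\cO_{X_R}$ is a map
$\cI_{Y_0}\rightarrow\cO_{X_0}$ which is bijective off $Y_0$. So it is the
inclusion multiplied by a unit. By the local criterion for flatness, the map
itself is injective with flat cokernel. The remaining assertions hold because
$\cN$ is the unique line bundle extending $j^*\cG$.
\end{proof}

\begin{theorem}\label{main}
Let $Y_0\subseteq X_0$ be any curve and $\Phi$ a potential of $\cO_Y$.

i) The germ $Z\subseteq U$ of the relative Douady space is the zero-scheme of
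$d_{U/S}\Phi$.

ii) If $S$ is a point, the potentials define a canonical d-critical structure
on the Douady space of curves in $X$.
\end{theorem}

\begin{proof}
i) Suppose not. Then some $\ell\neq0$ kills all the $\partial_j\Phi$. In the
notation of \S\ref{obst} we have $\langle a_j,o\rangle=0$ for all $j$. We
shall extend $Y_R$ to a flat family over $R'$. By the universal property of
$Z$ this lifts $\cO_Z\rightarrow R$ to $R'$, which is impossible.

By (\ref{minimal}), changing $\Phi$ by an element of $I^2+\cO_S$ changes
$\partial_j\Phi$ by an element of $\m I$. So we may use any model. Let $Q$ be
a model of $\cI_Y$ and take
\[
P=\Cone(Q\rightarrow\cA_Z).
\]
Let $e\in P$ be the unit of $\cA_Z$. Then $Ae=0$ and $P/\cA_Ze=Q[1]$.

\emph{Step 1: passing to $Q$.} Let $\cL\subseteq\sEnd(P_0)$ be the subcomplex
of endomorphisms which kill $e$. It contains the $a_j$. It is exact off $Y_0$,
where $P_0$ is contractible. Hence
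\[
H^1_{Y_0}(\cL)=H^1_c(\cL)=H^1(\cL),
\]
and $a_j$ is cohomologous in $\cL$ to a compactly supported cocycle $a_j'$.
The class of $\str a_j'$ in $H^1_c(\cO_{X_0})$ comes from
$H^1_{Y_0}(\cO_{X_0})$. This group is zero since $Y_0$ has codimension at
least two. So
\begin{equation}
\str a'_j\text{ is }\bar\partial
\text{ of a compactly supported function.}\label{trace}
\end{equation}

Since $A'e$ is a multiple of $\epsilon$, there is an operator
$A''=A'-\epsilon b$ with $A''e=0$. Its square is $\epsilon o'$, where
$o'=o-[A_0,b]$ lies in $\cL$. As $o$ and $a_j'$ have compact support,
\[
0=\langle a_j,o\rangle=\langle a'_j,o\rangle=\langle a'_j,o'\rangle .
\]
An element of $\cL$ induces an endomorphism of $Q_0[1]$ with the same
supertrace. The identity of $Q_0$ has supertrace $1$, so there is an
orthogonal decomposition of complexes
\[
\sEnd(Q_0[1])=\sEnd(Q_0)=\cA_\C\cdot1\oplus\cT
\]
with $\cT$ trace-free. Off $Y_0$ the sheaf $\cI_{Y_0}$ is a line bundle, so
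$\cT$ is exact there. Let $\bar a_j$ and $\bar o$ be the components in $\cT$
of the endomorphisms induced by $a_j'$ and $o'$. By (\ref{trace}) the scalar
components pair to zero. Therefore
\[
\langle\bar a_j,\bar o\rangle=0,\qquad j=1,\ldots,n.
\]

\emph{Step 2: the $\bar a_j$ span $H^1(\cT)$.} A cocycle $a\in\cT^1$ defines a
first-order deformation $\cG$ of $\cI_{Y_0}$ on the fixed threefold $X_0$.
Write $\cG=\cI_{Y'}\otimes\cN$ by Lemma \ref{det}. Then $Y'$ is a tangent
vector $\sum\lambda_j\partial_j$ of $Z_0$. The extension class of $\cG$ is the
sum of that of $\cI_{Y'}$ and the scalar class of $\cN$ in $H^1(\cO_{X_0})$.
Projecting to $\cT$ and using Lemma \ref{models}iv), we obtain
$[a]=\pm\sum\lambda_j[\bar a_j]$.

\emph{Step 3: extending the curve.} By (\ref{serre}), $\bar o$ is a
coboundary. So we can correct the operator induced by $A''$ on the quotient
by $e$. We obtain an operator $\tilde A$ over $R'$ which lifts the
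differential of $Q_R$ and satisfies
\[
\tilde A^2=\epsilon\beta\cdot1
\]
for a $\bar\partial$-closed $(0,2)$-form $\beta$.

Locally write $\beta=\bar\partial\gamma$. Then $\tilde A-\epsilon\gamma$ has
square zero. By Lemmas \ref{models}iv) and \ref{det} it determines locally a
flat extension $Y'$ of $Y_R$. Two choices of $\gamma$ differ locally by some
$\bar\partial f$, and the corresponding operators are conjugate by
$1+\epsilon f$. So they determine the same $Y'$. The local extensions
therefore patch to a flat extension of $Y_R$ over $R'$. This is the required
contradiction.

ii) A d-critical structure \cite{J} assigns to each local embedding
$Z\subseteq U$ the class in $\cO_U/I^2$ of a function which vanishes on
$Z_{\mathrm{red}}$ and has its derivatives in $I$. These classes must be
compatible with pull-back and restriction, and near each point one of them
must be represented by a function with gradient scheme $Z$. A potential is
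locally constant on $Z_{\mathrm{red}}$, and we normalize it to vanish there.
The conditions are then Proposition \ref{potential} and i).
\end{proof}

\subsection{Isolated curves, and surfaces}\label{isolated}

If $Y_0$ is isolated in the Douady space of $X_0$, the $n$ functions
$\partial_j\Phi$ form a regular sequence on $\{0\}\times\Delta^n$. So $Z$ is
finite and flat over $S$. Thus an isolated curve deforms to all nearby
fibers, with constant total multiplicity, and no assumption on its homology
class is needed.

This also shows that the bound on the dimension of $Y_0$ is necessary. Let
$C$ be a smooth rational curve on a K3 surface $T$ and let $E$ be an elliptic
curve. The surface $C\times E$ in $T\times E$ has normal bundle
$\cO(-2)\boxtimes\cO_E$, so it is isolated. It does not survive a deformation
of $T$ in which the class of $C$ ceases to be of type $(1,1)$. Its relative
Douady germ is therefore not a relative gradient scheme.

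\section{The Abel-Jacobi map}

\subsection{The form $c$ and the cycle of the curve}

We need a Poincar\'e-Lelong formula which respects the Hodge filtration.
Related formulas for Chern currents are proved in \cite{LW,H}. We give a
direct argument for our forms. In the next statement the model and its lift
are taken over the same ring $R$, so that $\cJ=F^1$ and $c\in F^2$.

\begin{proposition}\label{PL}
Let $Y_R$ be a flat deformation of a curve $Y_0$ over an artinian algebra
$R$, and $h$ a trivialization over $R$. Assume either

a) $R=\C$, or

b) $Y_0$ is smooth and the functions in $h(\cI_{Y_R})$ vanish on $Y_0$.

\noindent Let $c$ be the compactly supported form of a localized lift of a
model of $\cO_{Y_R}$. Then for every $\sigma\in\cE^2_R$ with
$d\sigma\in F^2$,
\[
\int_{X_0}\sigma\wedge c=\int_{[Y_0]}\sigma .
\]
\end{proposition}

\begin{proof}
Keep $h$ fixed. Under the moves of Lemma \ref{lifts}, $c$ changes by $d\eta$
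with $\eta\in F^2$ supported in $N$. Indeed in a move a) we take for $\eta$
the integral of $c$ over $t$, and the other moves do not change $c$. Since
$F^2\wedge F^2=0$, the left side is independent of the model and the lift.
Moreover neither side changes if we add to $\sigma$ an exact form or a form
in $F^2$.

On each one-dimensional component $C_i$ of $(Y_0)_{\mathrm{red}}$ choose a
general point $p_i$. Choose small disjoint coordinate polydisks $V_i$ about
these points, in which $(Y_0)_{\mathrm{red}}=\{w_2=w_3=0\}$. In case a) we
arrange that $\cO_{Y_0}$ has a filtration near $\overline{V_i}$ with $m_i$
quotients isomorphic to $\cO_{C_i}$, where $[Y_0]=\sum m_iC_i$. In case b) we
choose relative coordinates in which $Y_R=\{w_2=w_3=0\}$.

The space $(Y_0)_{\mathrm{red}}-\{p_i\}_i$ is Stein, so it has a Stein
neighborhood by Siu's theorem \cite{S}. The complex $\cE_\C/F^2$ resolves
$\cO\rightarrow\Omega^1$, and so has no second cohomology on that
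neighborhood. By induction on the length the same holds for $\cE_R/F^2$. Thus
$\sigma=d\lambda+\sigma'$ there, with $\sigma'\in F^2$. Subtracting
$d(\chi\lambda)+\chi\sigma'$ for a suitable cut-off function $\chi$, we may
assume that
\[
Y_0\cap\operatorname{supp}\sigma\subseteq\textstyle\bigcup_iV_i .
\]
Choose $N$ so small that $\overline N\cap\operatorname{supp}\sigma$ is a
compact subset of $\bigcup V_i$. The argument of the first paragraph now
applies to each $V_i$ separately. So $\int_{V_i}\sigma\wedge c$ can be
computed from any model on $V_i$ and any lift localized in $N\cap V_i$. The
form $c$ is additive for triangular lifts. By Lemmas \ref{models}ii) and
\ref{lifts}i), we are reduced to the sheaf $\cO/(w_2,w_3)$.

Take the Koszul resolution
$\cO(-2)\rightarrow\cO(-1)^2\rightarrow\cO$ of the point
$0\in\C^2\subset\mathbb P^2$, and a lift localized in the unit ball. By linear
interpolation, its $4$-form is cohomologous to the one defined by ordinary
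connections on the three bundles. So its integral is the second Chern
character $\frac12(4-2+0)=1$. Pull this lift back to $V_i$ by
$(w_2/\delta,w_3/\delta)$. For small $\delta>0$ the result is localized in
$N\cap V_i$, and its form $c_\delta$ tends to the current of integration over
$C_i$ as $\delta\rightarrow0$. This proves case a).

In case b), the finite Taylor expansion $f(w,\bar w)\mapsto f(h,\bar w)$
defines an automorphism $\psi$ of $\cE_R$ on $V_i$. It carries the product
trivialization to $h$, so we may use the forms $\psi(c_\delta)$. It is
unipotent and preserves the ideal of the submanifold $Y_0$. Hence it is the
exponential of a vector field tangent to $Y_0$ with coefficients in $\m$. So
it preserves the integrals of compactly supported forms over $V_i$ and over
$Y_0\cap V_i$. The preceding computation, applied to $\psi^{-1}\sigma$,
finishes the proof.
\end{proof}

\subsection{Normalization of the potential}

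Let $S$ be smooth. For a holomorphic vector field $\zeta$ on $S$, the form
$\zeta(\tau)$ is closed. It lies in $F^2$, as one sees by differentiating a
local expression $f\,dh^1dh^2dh^3$. Its class
\[
\nabla_\zeta\tau\in\mathbb H^3(\Omega^{\geq2}_{X_s})
\]
lifts the Gauss-Manin derivative of $\tau$. The class is independent of $h$,
by Proposition \ref{triv}i) and integration over $t$. It can be integrated
over any $3$-chain bounded by a holomorphic $1$-cycle, because $(2,0)$-forms
vanish on curves. A chain may here be any compactly supported current.

Let $Y_0^1,\ldots,Y_0^k$ be curves in $X_0$, not necessarily disjoint, and
suppose that
\[
\partial\Gamma=\textstyle\sum_ir_i[Y^i_0],\qquad 0\neq r_i\in\mathbb Q .
\]
For each $i$, let $Y^i/Z_i$ be either the universal family over the Douady
germ $Z_i\subseteq U_i$, or a given family over $Z_i=U_i=S$. The second
possibility allows for the reference curve of \cite{C}. Let $\Phi_i$ be a
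potential of $\cO_{Y^i}$. In this section $Z\subseteq U$ denote the fiber
products over $S$ of the $Z_i$ and of the $U_i$, and $I$ is the ideal of $Z$.

By the triangulability of analytic sets, $Y_0^i$ has arbitrarily small
neighborhoods $W_i$ with $H_3(W_i;\C)=0$. On $W_i$ we can write
$\tau=d\rho_i$ with $\rho_i\in\cE^2_{\cO_S}$. Let $c_i$ be the form attached to
$\cO_{Y^i}$, with compact support in $W_i$. Define
\begin{equation}
\Phi_\Gamma=\int_\Gamma\tau+\sum_ir_i\left(\int_{W_i}\rho_i\wedge c_i
-\int_{[Y_0^i]}\rho_i\right).\label{PhiGamma}
\end{equation}

By (\ref{vary}) the class of $c_i$ in $H^4_c(W_i;\C)$ is constant on $U$. Let
$z\in Z$ lie over $s\in S$. Proposition \ref{PL}, applied to closed forms,
shows that $h_s^{-1}[Y^i_z]-[Y^i_0]$ bounds a chain $\Sigma_i$ in $W_i$. This
chain is unique up to a boundary. The continuation of $\Gamma$ to $z$ is
\[
\Gamma_z=h_s\left(\Gamma+\textstyle\sum_ir_i\Sigma_i\right),\qquad
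\partial\Gamma_z=\textstyle\sum_ir_i[Y^i_z].
\]

\begin{theorem}\label{AJ}
i) $\Phi_\Gamma\equiv\sum r_i\Phi_i$ modulo $I^2+\cO_S$, and $Z$ is the
gradient scheme of $\Phi_\Gamma$. The class of $\Phi_\Gamma$ modulo $I^2$ is
independent of the auxiliary choices. So $d\Phi_\Gamma|_Z$ is a canonical
morphism of complex spaces
\[
\nu:Z\rightarrow T^\vee_S .
\]

ii) For every $z\in Z$ over $s$ and every $\zeta\in T_{S,s}$,
\[
\Phi_\Gamma(z)=\int_{\Gamma_z}\tau,\qquad
\nu(z)(\zeta)=\int_{\Gamma_z}\nabla_\zeta\tau .
\]

iii) If $\Theta$ is the tautological $1$-form on $T_S^\vee$, then
\[
\nu^*\Theta=d(\Phi_\Gamma|_Z)\text{ in }\Omega^1_Z,\qquad
\nu^*d\Theta=0\text{ in }\Omega^2_Z .
\]

iv) Suppose that the $Y^i_0$ are smooth. Let $h$ be a trivialization over
$\cO_U$ which carries each $Y^i_0\times Z$ onto $Y^i$, as in \cite{C}. Then
$d\Phi_\Gamma\equiv d\int_\Gamma\tau$ modulo $I\Omega^1_U$, the integral being
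formed with this $h$.
\end{theorem}

\begin{proof}
i) By (\ref{vary}) and Stokes' theorem,
\begin{equation}
\int\rho_i\wedge\zeta(c_i)=\int\alpha_{i,\zeta}\wedge\tau\in I\label{parts}
\end{equation}
for every coordinate vector field $\zeta$ on $U$. Taking $\zeta$ vertical
shows that $\int\rho_i\wedge c_i$ is a potential of $\cO_{Y^i}$. The other
terms of (\ref{PhiGamma}) are functions on $S$. So the first sentence follows
from Proposition \ref{potential} and Theorem \ref{main}.

For independence we may even allow $h$ and $\rho_i$ to be defined over
$\cO_U$. Adding a closed form to $\rho_i$ does not change (\ref{PhiGamma}),
since $c_i$ is Poincar\'e dual to $[Y^i_0]$ in $W_i$. Moves b) and c) do not
change $c_i$. In a move a), choose $\rho_i$ on $W_i\times\mathbb R$. By
Stokes' theorem, $\int_\Gamma\tau-\sum r_i\int_{[Y_0^i]}\rho_i$ has the same
value at both ends. The term $\int\rho_i\wedge c_i$ changes by
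$\pm\int_{W_i\times[0,1]}\tau\wedge c_i$, which lies in $I^2$. Two choices of
$W_i$ are compared by passing to a smaller one.

ii) By (\ref{parts}),
\begin{equation}
\zeta(\Phi_\Gamma)\equiv\int_\Gamma\zeta(\tau)+\sum_ir_i\left(
\int_{W_i}\zeta(\rho_i)\wedge c_i-\int_{[Y^i_0]}\zeta(\rho_i)\right)
\pmod I .\label{deriv}
\end{equation}
The forms $d\rho_i=\tau$ and $d\zeta(\rho_i)=\zeta(\tau)$ lie in $F^2$.
Evaluate (\ref{PhiGamma}) and (\ref{deriv}) at $z$, and apply Proposition
\ref{PL}a) in $h_s(W_i)\subseteq X_s$. The expressions in parentheses become
$\int_{\Sigma_i}\tau$ and $\int_{\Sigma_i}\zeta(\tau)$.

iii) The vertical derivatives of $\Phi_\Gamma$ lie in $I$. So the image of
$d\Phi_\Gamma$ in $\Omega^1_Z$ is
$\sum_a(\partial\Phi_\Gamma/\partial s_a)\,ds_a=\nu^*\Theta$. Now apply $d$.

iv) By the proof of i) we may compute with the given $h$. The congruence
(\ref{deriv}) and the relation $\zeta(\tau)\in F^2$ remain valid. By
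Proposition \ref{PL}b), the expressions in parentheses in (\ref{deriv})
vanish in every artinian quotient of $\cO_Z$. Hence they vanish in $\cO_Z$.
\end{proof}

Suppose that $X_0$ is compact K\"ahler and $S$ is the versal deformation space
of the pair $(X_0,\tau_0)$. Then $\nabla\tau$ is the Donagi-Markman
isomorphism $T_S\cong F^2H^3$ \cite{DM}, and ii) says that $\nu$ is the normal
function of the cycle $\sum r_i[Y^i]$. Taking $k=2$ and $Z_2=S$, we recover
both properties of the potential function in \cite{C}.

\section{Which gradient schemes occur}\label{converse}

\subsection{Polynomials}

We use Laufer-type threefolds. Their potentials were computed for rational
curves in \cite{Kz,F}, and for curves of higher genus in \cite{Ri}. Our task
is to choose the curve so that these potentials are unrestricted.

\begin{theorem}\label{realize}
Let $S$ be any germ and $\Phi\in\cO_S[z_1,\ldots,z_n]$ a polynomial whose
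derivatives $\partial_j\Phi$ vanish at the base point. There is a smooth
family $X/S$ of quasi-projective threefolds with a relative volume form, and a
smooth connected curve $Y_0\subseteq X_0$, whose relative Douady germ is
isomorphic over $S$ to the gradient scheme of $\Phi$.
\end{theorem}

\begin{proof}
Let $m\geq1$ bound the degree of $\Phi$. We first find a smooth connected
projective curve $C$ and a line bundle $L$ with $h^0(L)=n$ and $h^1(L)=0$,
such that
\begin{equation}
\operatorname{Sym}^dH^0(L)\rightarrow H^0(L^d)\text{ is injective for }
d\leq m.\label{inj}
\end{equation}
Fix $e>m(m+1)^n$. For $j\in\mathbb Z/e$, put $\delta_j=0$ if $j$ is one of
$(m+1)^1,\ldots,(m+1)^n$, and $\delta_j=-1$ otherwise. Choose binary forms
$p_j$ of degree $1+\delta_j-\delta_{j-1}$ whose product, of degree $e$, has
distinct roots. Let $C$ be the smooth plane curve $\xi^e=\prod p_j$, a cyclic
cover of $\mathbb P^1$.

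Let $\xi$ act on $\bigoplus_j\cO_{\mathbb P^1}(\delta_j)$ through the maps
$p_j:\cO(\delta_{j-1}-1)\rightarrow\cO(\delta_j)$. This makes the sum the
direct image of a torsion-free sheaf of rank one on $C$, that is, of a line
bundle $L$. Clearly $h^0(L)=n$ and $h^1(L)=0$. The grading by $j$ makes $L$
equivariant for the covering group, and $H^0(L)$ has a basis of eigenvectors
with weights $(m+1)^i$. The monomials of a given degree $d\leq m$ in this
basis are non-zero and have distinct weights modulo $e$. This proves
(\ref{inj}).

Identify $\C^n$ with $H^0(L)$. Let $C_1=C-\{p\}$ for a point $p$, and let
$C_2$ be an affine neighborhood of $p$. By (\ref{inj}) and Serre duality there
are $b_d\in H^0(C_1\cap C_2,\omega_C\otimes L^{-d})\otimes\cO_S$ with
\[
\Phi(\sigma)=\Phi(0)+\sum_{d=1}^m\operatorname{Res}_p(b_d\sigma^d),\qquad
\sigma\in H^0(L).
\]
Take the total spaces of $L\oplus(\omega_C\otimes L^{-1})$ over $C_1\times S$
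and $C_2\times S$, and glue them by
\[
(x,y)\mapsto\left(x,\ y+\textstyle\sum_dd\cdot b_dx^{d-1}\right).
\]
The rank two bundle has determinant $\omega_C$, so its total space has a
natural volume form. The gluing preserves this form. The fibers of the
resulting family $X/S$ are affine bundles over the total space of $L$, so they
are quasi-projective.

Over any germ $T\rightarrow S$, a section of $X_T\rightarrow C\times T$
consists of $\sigma\in H^0(L)\otimes\cO_T$ and a \v Cech cochain with
coboundary $\sum d\cdot b_d\sigma^{d-1}$. The cochain is unique if it exists,
since $H^0(\omega_C\otimes L^{-1})=0$. By Serre duality it exists exactly when
\[
\sum_dd\cdot\operatorname{Res}_p(b_d\sigma^{d-1}\sigma')=0
\quad\text{for all }\sigma'\in H^0(L).
\]
These are the equations $\partial_j\Phi(\sigma)=0$. Sections form an open part
of the relative Douady space. So we may take for $Y_0$ the section with
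$\sigma=0$.
\end{proof}

Lagrange multipliers turn the critical scheme of a regular function on a
smooth variety, locally, into that of a polynomial. So all algebraic critical
loci occur. Also, by finite determinacy and the versal unfolding theorem, any
deformation of a function with an isolated critical point becomes polynomial
in $z$ after a change of coordinates over $S$. With Theorem \ref{main} this
shows that \emph{a germ finite over $S$ is the relative Douady germ of a curve
in a family of $K$-trivial threefolds if and only if it is a relative gradient
scheme}.

\subsection{Power series}

\begin{lemma}\label{growth}
Let $Z$ be the Douady germ of a curve $Y$ in a smooth complex threefold. Then
the algebra $\cO_Z/\m^d$ is defined over a finitely generated subfield of $\C$
whose transcendence degree is $O(d^{18})$ as $d\rightarrow\infty$.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal of $Y$ and $Y_d$ the subspace defined by $\cI^d$. It is
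compact of dimension at most one, hence a projective scheme. A deformation of
$Y$ over an algebra with $\m^d=0$ is contained in $Y_d$. So $\cO_Z/\m^d$ can be
computed on the Hilbert scheme of $Y_d$, and it suffices to bound a field of
definition of the pair $Y\subseteq Y_d$.

Put $\cG_j=\cI^j/\cI^{j+1}$. Choose an ample line bundle $H$ on $Y$ such that
$H$ and $\cG_1\otimes H$ are globally generated and $H^1(H)=0$. For $i>j$ the
sheaf $\cG_j\otimes H^i$ is a quotient of a sum of copies of $H$. So it is
globally generated and has no $H^1$. Extend $H$ to $Y_d$, which is possible in
dimension at most one, and put $L=H^d$. Filtering by the $\cG_j$, we see that
$L$ and $(\cI/\cI^d)\otimes L^2$ are globally generated and that $H^1(L)=0$.

Thus $\cO_{Y_d}$ is $2$-regular with respect to $L$. By Mumford's theorem
\cite[Theorem 1.8.5]{La}, the maps
$H^0(L^i)\otimes H^0(L)\rightarrow H^0(L^{i+1})$ are onto for $i\geq2$. So
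$L^2$ embeds $Y_d$ in some $\mathbb P^N$, and forms of each positive degree cut
out the complete linear system. The ideal sheaf of $Y_d$ is then $3$-regular.
Hence $Y_d$ is cut out by cubics, and $Y$ is cut out in $Y_d$ by linear forms.
These equations have $O(N^6)$ coefficients.

It remains to see that $N=O(d^3)$. We have
$N+1=\sum_{j<d}\chi(\cG_j\otimes H^{2d})$. Let $B$ be the exceptional divisor
of the blow-up of $\cI$. For $j$ beyond a bound independent of $d$, the $j$-th
term is $\chi(B,\cO_B(j)\otimes H^{2d})$. This is a polynomial in $(j,d)$ of
degree at most $\dim B=2$. Each of the finitely many other terms is $O(d)$.
\end{proof}

\begin{theorem}\label{notall}
Let $x=(x_1,\ldots,x_{19})$ and
\[
f=\sum_{i=0}^{27}g_i(x)\,y_1^iy_2^{27-i},
\]
where the $g_i$ are convergent power series whose Taylor coefficients, taken
all together, are algebraically independent over $\mathbb Q$. The gradient
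scheme of $f$ at $0\in\C^{21}$ is not the Douady germ of a curve in any smooth
complex threefold.
\end{theorem}

\begin{proof}
Let $J\subset\C[[x,y]]$ be the gradient ideal. The binary form $f(0,y)$ has
distinct roots, so its two derivatives generate all forms of degree $51$. By
Nakayama's lemma, $(y)^{51}\subseteq J\subseteq(y)^{26}$.

Fix $b\geq1$ and put
\[
d=51(b+26),\qquad\mu=\dim\C[x]/(x)^b=\binom{b+18}{19}.
\]
Suppose that $\C[[x,y]]/(J+\m^d)$ is defined over a finitely generated field
$k$. We show that $\operatorname{trdeg}k\geq\mu$. Since $\mu$ grows like
$d^{19}$, the theorem then follows from Lemma \ref{growth}.

Let $\sigma\in\operatorname{Aut}(\C/k)$. The algebra is isomorphic to its
conjugate by $\sigma$. So there is a $\C$-automorphism $\psi$ of $\C[[x,y]]$
with $\psi(J)+\m^d=J^\sigma+\m^d$. Then $\psi(y_i)^{51}\in(y)+\m^d$, so that
$\psi(y_i)(x,0)$ has order at least $b+26$. Subtracting these terms from the
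$\psi(y_i)$, we obtain an automorphism $\psi'$ with
\[
\psi'(y_i)\in(y),\qquad J^\sigma\subseteq\psi'(J)+\m^{b+26}.
\]
The derivatives of $f$ with respect to $x$ lie in $(y)^{27}$. Comparing terms
of degree $26$ in $y$ therefore gives
\[
(\nabla_yf^\sigma)(x,y)\equiv M_1(x)\cdot(\nabla_yf)(\phi(x),M_2(x)y)
\pmod{(x)^b},
\]
where $M_1,M_2$ are $2\times2$ matrices and $\phi$ is a $19$-tuple of power
series with $\phi(0)=0$.

By Euler's formula this congruence determines the $28\mu$ coefficients of
$f^\sigma$ modulo $(x)^b$. It expresses them as fixed polynomials in the
coefficients of $M_1,M_2,\phi$ modulo $(x)^b$, of which there are at most
$(4+4+19)\mu=27\mu$. So the orbit under $\operatorname{Aut}(\C/k)$ of the
coefficient vector of $f$ has Zariski closure of dimension at most $27\mu$ in
$\C^{28\mu}$. That dimension is the transcendence degree over $k$ of the field
generated by the coefficients, which is at least
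$28\mu-\operatorname{trdeg}k$. Hence $\operatorname{trdeg}k\geq\mu$.
\end{proof}

\begin{thebibliography}{KKPS}

\bibitem[BB]{BB} P. Baum, R. Bott, \emph{Singularities of holomorphic
foliations}, J. Differential Geom. 7 (1972), 279--342.

\bibitem[BSW]{BSW} J.-M. Bismut, S. Shen, Z. Wei, \emph{Coherent sheaves,
superconnections, and Riemann-Roch-Grothendieck}, Progress in Math. 347,
Birkh\"auser, 2023.

\bibitem[B]{B} J. Block, \emph{Duality and equivalence of module categories in
noncommutative geometry}, CRM Proc. Lecture Notes 50 (2010).

\bibitem[BBJ]{BBJ} C. Brav, V. Bussi, D. Joyce, \emph{A Darboux theorem for
derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32
(2019).

\bibitem[BD]{BD} C. Brav, T. Dyckerhoff, \emph{Relative Calabi-Yau structures
II: shifted Lagrangians in the moduli of objects}, Selecta Math. 27 (2021).

\bibitem[C]{C} H. Clemens, \emph{Cohomology and obstructions II: Curves on
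$K$-trivial threefolds}, arXiv:math/0206219. See also \emph{Moduli schemes
associated to $K$-trivial threefolds as gradient schemes}, J. Algebraic Geom.
14 (2005), 705--739.

\bibitem[DM]{DM} R. Donagi, E. Markman, \emph{Cubics, integrable systems, and
Calabi-Yau threefolds}, arXiv:alg-geom/9408004.

\bibitem[DT]{DT} S. Donaldson, R. Thomas, \emph{Gauge theory in higher
dimensions}, in The Geometric Universe, Oxford Univ. Press, 1998.

\bibitem[Do]{Do} A. Douady, \emph{Le probl\`eme des modules pour les
sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst.
Fourier 16 (1966).

\bibitem[F]{F} F. Ferrari, \emph{Planar diagrams and Calabi-Yau spaces}, Adv.
Theor. Math. Phys. 7 (2003).

\bibitem[H]{H} Z. T. Han, \emph{Characteristic currents on cohesive modules},
arXiv:2404.09439.

\bibitem[J]{J} D. Joyce, \emph{A classical model for derived critical loci},
J. Differential Geom. 101 (2015).

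\bibitem[JS]{JS} D. Joyce, Y. Song, \emph{A theory of generalized
Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012).

\bibitem[Ka]{Ka} I. Karpov, \emph{GW/PT-correspondence for CY $4$-fold-II:
Virtual classes}, arXiv:2611.03566.

\bibitem[Kz]{Kz} S. Katz, \emph{Versal deformations and superpotentials for
rational curves in smooth threefolds}, arXiv:math/0010289.

\bibitem[KKPS]{KKPS} A. Khan, T. Kinjo, H. Park, P. Safronov, \emph{Perverse
pullbacks}, arXiv:2510.16563.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Projectivity of complete moduli}, J.
Differential Geom. 32 (1990).

\bibitem[LW]{LW} R. L\"ark\"ang, E. Wulcan, \emph{Chern currents of coherent
sheaves}, arXiv:2105.14843.

\bibitem[Lz]{Lz} C. I. Lazaroiu, \emph{Generalized complexes and string field
theory}, J. High Energy Phys. (2001).

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

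\bibitem[M]{M} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford
Univ. Press, 1966.

\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi,
\emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).

\bibitem[Pa]{Pa} H. Park, \emph{Shifted symplectic pushforwards},
arXiv:2406.19192.

\bibitem[Po]{Po} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$},
Ann. Scuola Norm. Sup. Pisa 23 (1969).

\bibitem[Pr]{Pr} J. P. Pridham, \emph{A differential graded model for derived
analytic geometry}, Adv. Math. 360 (2020).

\bibitem[RR]{RR} J.-P. Ramis, G. Ruget, \emph{Complexe dualisant et
th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math.
IH\'ES 38 (1970).

\bibitem[Ri]{Ri} A. Ricco, \emph{Brane superpotential and local Calabi-Yau
manifolds}, arXiv:0805.2738.

\bibitem[S]{S} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein
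neighborhood}, Invent. Math. 38 (1976).

\bibitem[ST]{ST} Y.-T. Siu, G. Trautmann, \emph{Deformations of coherent
analytic sheaves with compact supports}, Mem. Amer. Math. Soc. 29 (1981),
no.~238.

\end{thebibliography}

\end{document}
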